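# Geometric $(n_k)$ configurations of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $k\ge5$ a connected geometric $(n_k)$ configuration exists for every $n\ge544k^4$. Earlier general constructions need exponentially many points, and earlier thresholds for all large $n$ are superexponential. The Szemerédi–Trotter theorem forces $n=\Omega(k^3)$. We also obtain polycyclic configurations with any rotation order $m\ge3$ and $O(k^4)$ orbits. For pseudolines we show that the threshold has order exactly $k^3$.

## 1. Introduction

A *geometric $(n_k)$ configuration* consists of $n$ points and $n$ straight lines in the real projective plane, with exactly $k$ of the points on each line and exactly $k$ of the lines through each point. In a *topological* configuration the lines are pseudolines: non-separating simple closed curves, any two of which meet exactly once and cross there. A configuration is *connected* if its incidence (Levi) graph is connected.

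Let $N_k$ be the least integer such that a geometric $(n_k)$ configuration exists for every $n\ge N_k$. Define $N_k^{\rm top}$ in the same way for topological configurations.

### Previous results

Deciding which $n$ occur is the basic existence problem of the subject [9]. It is classical that $N_3=9$. The recent $(23_4)$ configurations of Lu, one of them found independently by Strinz, finish the case $k=4$ and give $N_4=20$ [10]. Lu describes the problem as wide open for $k\ge5$.

Berman, Gévay and Pisanski [2] proved that $N_k$ is finite, with
$$N_k\le (k^2-1)\max(N_{k-1},\,k^2-2).$$
Their refinements of this bound still grow faster than exponentially. They also proved $N_5\le166$ and $N_6\le585$ [3].

Even if only one configuration is wanted for each $k$, the smallest general constructions I know, such as the polycyclic ones of Berman and Faudree [1], have size exponential in $k$. For pseudolines $N_4^{\rm top}=17$ [6], and I know no general upper bound better than the geometric ones. In the other direction, the Szemerédi–Trotter theorem [12] gives $n=\Omega(k^3)$.

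### New results

Throughout, $k\ge5$.

**Theorem 1.** *A connected geometric $(n_k)$ configuration exists for every $n\ge544k^4$. In particular, $N_k\le544k^4$.*

**Theorem 2.** *For every $m\ge3$ and $n\ge544k^4$ there is a connected geometric $((mn)_k)$ configuration in the Euclidean plane with a rotation group of order $m$ acting freely on its points and lines.*

**Theorem 3.** *A connected topological $(n_k)$ configuration exists for every $n\ge3k^3$, and none exists for $n\le(k-2)^3/32$. Thus $N_k^{\rm top}=\Theta(k^3)$.*

The lower bound in Theorem 3 is Székely's standard argument [11]; the upper bound is new. For straight lines, Theorem 1 shows that the growth is polynomial but leaves the exponent between 3 and 4. The constants are not optimized and do not improve on [3] for $k=5,6$.

### Method

Lattice examples such as Elekes's [8] have $O(k^3)$ points and lines and *average* degree $k$. The difficulty is exact regularity, since an unwanted incidence cannot simply be deleted.

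Our construction has parallels with the new $(21_4)$ configuration of Berman, Gévay and Pisanski [4], which suggested considering reciprocity. They describe the structure as a cyclic cover of a reduced Levi graph [5], realize a quasi-configuration (compare [7]), and use reciprocity to obtain missing incidences.

Here the cover is infinite cyclic and lies in $\mathbb Z^3$. Projecting along its period realizes the reduced Levi graph itself in the plane, as a quasi-configuration in which some lines lack one point. Reciprocal copies of this quasi-configuration supply all the missing points. Sixteen copies suffice for every $k$.

## 2. Completion by reciprocal copies

We use the standard model of incidence by translates of a parabola. Encode points and non-vertical lines as vectors in $\mathbb R^2$:
$$(x,y)\mapsto p=\Big(\frac x8,\ \frac y4-\frac{x^2}{64}\Big),\qquad \{y=Ax+B\}\mapsto l=\Big(A,\ A^2+\frac B4\Big).$$
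Both encodings are bijections onto $\mathbb R^2$, and
$$(l_2-p_2)-(l_1-p_1)^2=(Ax+B-y)/4.$$
So $p$ lies on $l$ if and only if $l-p\in\Gamma:=\{(\xi,\xi^2):\xi\in\mathbb R\}$.

Let $Q=(P,L)$ be a system of points and lines in this encoding, and let $z\in\mathbb R^2$. The points $z+P$ and lines $z+L$ form a copy of $Q$. The points $z-L$ and lines $z-P$ form a copy of its dual, which we call a *reciprocal copy*.

Call $\varepsilon\in\{\pm1\}^r$ *even* or *odd* according to the number of its entries equal to $-1$.

**Lemma 4.** *Let $u_1,\dots,u_r\in\mathbb Q^2$ be distinct. There are vectors $z_\varepsilon\in\mathbb R^2$, for $\varepsilon\in\{\pm1\}^r$, whose first coordinates are distinct modulo $\mathbb Q$ and which have the following property. For $\varepsilon\ne\varepsilon'$ and $q\in\mathbb Q^2$, we have $q+z_\varepsilon-z_{\varepsilon'}\in\Gamma$ if and only if $\varepsilon$ is even, $\varepsilon'$ differs from $\varepsilon$ in a single coordinate $e$, and $q=u_e$.*

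*Proof.* Write $u_e=(\xi_e,\eta_e)$. Choose $Z\in\mathbb Q$ such that the numbers $h_e=\eta_e-(\xi_e+Z)^2$ are distinct. Choose a transcendental $W>\max|h_e|$ and put $w_e=\sqrt{W+h_e}$. No nonempty product of distinct factors $W+h_e$ is a square in $\mathbb Q(W)$. Hence the $2^r$ squarefree products of the $w_e$ are linearly independent over $\mathbb Q(W)$. Set
$$z_\varepsilon=\frac12\sum_e\varepsilon_ew_e\,\big(1,\ 2(\xi_e+Z)\big)+\begin{cases}(Z,W)&\varepsilon\text{ even},\\(0,0)&\varepsilon\text{ odd}.\end{cases}$$
The first coordinates are distinct modulo $\mathbb Q$.

Let $F$ be the set of coordinates in which $\varepsilon$ and $\varepsilon'$ differ. Let $\iota=0$ if they have the same parity, $\iota=1$ if only $\varepsilon$ is even, and $\iota=-1$ if only $\varepsilon'$ is even. The condition $q+z_\varepsilon-z_{\varepsilon'}\in\Gamma$ reads
$$q_2+\iota W+2\sum_{e\in F}\varepsilon_e(\xi_e+Z)w_e=\Big(q_1+\iota Z+\sum_{e\in F}\varepsilon_ew_e\Big)^2 .$$
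If $|F|\ge2$, a product $w_ew_{e'}$ occurs only on the right, so the equation fails. If $F=\{e\}$, it is equivalent to
$$q_1+\iota Z=\xi_e+Z,\qquad q_2+\iota W=(q_1+\iota Z)^2+W+h_e.$$
Since $W$ is transcendental, this means $\iota=1$ and $q=u_e$. ∎

Call two lines $l,l'$ *$u$-partners* if $l+l'=u$. A line may be its own partner.

**Lemma 5.** *Let $Q=(P,L)$ with $P,L\subset\mathbb Q^2$ finite. Suppose every point lies on $k$ lines, and every line has either $k$ points or $k-1$ points; call the latter lines short. Suppose the short lines are partitioned into nonempty classes $S_1,\dots,S_r$, and there are $u_e\in\mathbb Q^2$ with*
$$S_e=\{l\in L:\ l\text{ has a }u_e\text{-partner in }L\}.$$
*Take the copy $(z_\varepsilon+P,\ z_\varepsilon+L)$ for each even $\varepsilon$, and the reciprocal copy $(z_\varepsilon-L,\ z_\varepsilon-P)$ for each odd $\varepsilon$. Their union is a geometric $(n_k)$ configuration with $n=2^{r-1}(|P|+|L|)$. It is connected if $Q$ is.*

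*Proof.* The $u_e$ are distinct because the $S_e$ are, so Lemma 4 applies. Different copies share no point and no line, as their first coordinates show.

By Lemma 4, the incidences between different copies are exactly the following. The line $z_\varepsilon+l$ of an even copy contains the point $z_{\varepsilon'}-l'$ of an odd copy when $\varepsilon,\varepsilon'$ differ only in coordinate $e$ and $l+l'=u_e$.

Thus each short line of an even copy gains exactly one point, and each point of degree $k-1$ in an odd copy gains exactly one line. No other degree changes. Copies adjacent in the $r$-cube are joined by an incidence, which gives the last assertion. ∎

In ordinary coordinates, the partner relation between $y=Ax+B$ and $y=A'x+B'$ takes the form
$$A+A'=\mu,\qquad B+B'-8AA'=\nu, \tag{1}$$
where $u=(\mu,\ \mu^2+\nu/4)$.

## 3. The quasi-configuration

Fix integers $M$ and $T$ with
$$M\ge17k^2,\qquad 6k^2\le T\le7k^2,$$
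and put $\alpha=5k^2$ and $\beta=M-k^2$.

### 3.1 A periodic structure in space

Let $\Omega$ be the set of $(i,j,t)\in\mathbb Z^3$ for which both $t-2Mi$ and $t-(2j-1)M$ lie in $[\beta-2Mk,\ \alpha)$. We call $t$ the *height*. The map
$$G(i,j,t)=(j,\ i+1,\ t+M)$$
interchanges these two expressions, so it preserves $\Omega$. Its square is the translation by $(1,1,2M)$.

For heights $-k^2\le t<M+\alpha$, the definition says that $(i,j,t)\in\Omega$ if and only if $1\le j\le k$ and
$$1\le i\le k-1,\quad\text{or}\quad (i=0,\ t<\alpha),\quad\text{or}\quad (i=k,\ t\ge\beta). \tag{2}$$

For each *colour* $c\in\{0,\dots,k-1\}$ we now partition $\Omega$ into lines. Write
$$c'=k-1-c,\qquad j'=k+1-j,\qquad a=k+c,\qquad a'=k+c',$$
$$g=g(c,j)=8cc'-cj-c'j'.$$
Then $g(c',j')=g(c,j)$, and $g$ is affine in $j$ with slope $c'-c$. For $1\le j\le k$ we have $-k^2<g<2k^2$. Define four affine functions of $(i,j)$:
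$$\begin{aligned}f_0&=a(i+j),& f_1&=T+g+ai,\\ f_2&=M-3k^2+g+a(i-k),\quad& f_3&=M+a(i+j-1).\end{aligned}$$
For all colours, $0\le i\le k$ and $1\le j\le k$,
$$0<f_0<4k^2,\qquad \alpha<f_1<11k^2<f_2<\beta,\qquad M\le f_3<M+4k^2. \tag{3}$$
The *block* $B_c$ is the set of points of $\Omega$ with $0\le i\le k$, $1\le j\le k$ and $f_0\le t<f_3$.

The sets $G^rB_c$, $r\in\mathbb Z$, partition $\Omega$. To see this, let $U$ consist of the points of $\Omega$ with $t\ge\alpha$, together with those with $0\le t<\alpha$ and $t\ge f_0$. Then $GU\subset U$. Since $G$ maps the plane $t=f_0$ to the plane $t=f_3$, (2) and (3) give $U\setminus GU=B_c$. Finally, $G$ raises heights by $M$, so the nested sets $G^rU$ have union $\Omega$ and empty intersection.

For an integer $s$, the *row* $(c,j,s)$ is the line $\{(i,j,s+ai):i\in\mathbb R\}$. The *column* $(c,i,s)$ is the line $\{(i,j,s+g(c,j)):j\in\mathbb R\}$. We fill the three layers between $f_0,f_1,f_2,f_3$ with the following lines.

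- **Layer I:** rows with $1\le j\le k$ and $aj\le s<T+g$.
- **Layer II:** columns with $1\le i\le k-1$ and $T+ai\le s<M-3k^2+a(i-k)$.
- **Layer III:** rows with $1\le j\le k$ and $M-3k^2+g-ak\le s<M+a(j-1)$.

The set $\Omega$ consists of the lattice points of a convex set, so it meets each line in a run of consecutive lattice points. By (3), the description (2) applies to the points of these rows with $-1\le i\le k+1$, and to the points of these columns with $0\le j\le k+1$. The points of $\Omega$ on each line are therefore exactly as follows.

- A row of layer I has the points with $1\le i\le k-1$, and also the point with $i=0$ if $s<\alpha$.
- A column of layer II has the points with $1\le j\le k$.
- A row of layer III has the points with $1\le i\le k-1$, and also the point with $i=k$ if $s+ak\ge\beta$.

By (2) and (3), no point of $B_c$ with $i\in\{0,k\}$ satisfies $f_1\le t<f_2$. So these lines partition $B_c$. Their images under all powers of $G$ are the *lines of colour $c$*, and they partition $\Omega$.

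The short lines of the block, those with $k-1$ points, are
$$\text{I: }\ \alpha\le s<T+g,\qquad\quad \text{III: }\ M-3k^2+g\le s+ak<\beta. \tag{4}$$
Both ranges are nonempty.

A line of colour $c$ has direction $(1,0,d)$ or $(0,1,d)$. Here either $d=k+c\in[k,2k-1]$ or $d=c'-c\in[1-k,k-1]$. The direction thus determines the colour, and every point of $\Omega$ lies on exactly $k$ of our lines.

### 3.2 The quotient in the plane

Project by
$$\Pi(i,j,t)=\big(i-j,\ t-M(i+j)\big).$$
The fibres of $\Pi:\mathbb Z^3\to\mathbb Z^2$ are the orbits of $G^2$. Let $P=\Pi(\Omega)$, let $L$ be the set of images of our lines, and put $Q=(P,L)$. The map $G$ induces the reflection $(x,y)\mapsto(-1-x,y)$, which is a symmetry of $Q$.

The directions $(1,0,d)$ and $(0,1,d)$ project to $(1,d-M)$ and $(-1,d-M)$. Distinct directions therefore give distinct slopes, and every slope in $L$ has the form
$$\pm(d-M)\quad\text{with}\quad 1-k\le d\le2k-1. \tag{5}$$

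Each lattice step along a line changes $x$ by $\pm1$. Hence every lattice point of a projected line lifts to a unique lattice point of the original line. As $\Omega$ is a union of fibres, projection preserves the number of points on each line. For the same reason, the lines of $L$ through $\Pi(p)$ are exactly the images of the $k$ lines through $p$.

Two lines have the same image only if they differ by a power of $G^2$. So the lines of the blocks $B_c$ and $GB_c$ list $L$ without repetition.

By (2), $\Omega$ has $k((k-1)M+6k^2)$ points with $0\le t<M$, and $|P|$ is twice this number. For each pair $(c,j)$, (4) gives $(T+g-\alpha)+(2k^2-g)=T-3k^2$ short rows. So $L$ has $2k^2(T-3k^2)$ short lines. Counting incidences gives
$$|P|=2k\big((k-1)M+6k^2\big),\qquad |L|=|P|+2k(T-3k^2). \tag{6}$$

### 3.3 Partners

Let $S_1$ and $S_2$ be the projections of the short rows of layers I and III respectively, over all colours. Let $S_3$ and $S_4$ be their mirror images. These four classes partition the short lines.

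**Lemma 6.** *For each $e$ there is $u_e\in\mathbb Q^2$ such that $S_e$ is exactly the set of lines of $L$ with a $u_e$-partner in $L$.*

*Proof.* The reflection sends the line $(A,B)$ to $(-A,B-A)$. It turns relation (1) with constants $(\mu,\nu)$ into relation (1) with constants $(-\mu,\nu-\mu)$. So it suffices to treat $S_1$ and $S_2$.

Take $\mu=3k-1-2M$. By (5), two slopes with sum $\mu$ must be $d-M$ and $d'-M$ with $d+d'=3k-1$. This forces $d,d'\ge k$. Hence the two lines come from rows $(c,j,s)$ and $(c',j^*,s^*)$ of layers I or III.

The row $(c,j,s)$ projects to
$$y=(a-M)x+s+aj-2Mj.$$
Also, $(a-M)(a'-M)-cc'$ does not depend on $c$. So for any given integer $R$ we can choose an integer $\nu$ for which the second equation of (1) becomes
$$(s+aj)+(s^*+a'j^*)-8cc'-k(k+1)-R=2M(j+j^*-k-1). \tag{7}$$
We use
$$R_1=\alpha+T-1,\qquad R_2=(M-3k^2)+\beta-1-(3k-1)k.$$
Both lie in $[8k^2,\ 2M-4k^2]$.

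Every row satisfies $0<s+aj<M+4k^2$, and $0<8cc'+k(k+1)<4k^2$. The left side of (7) thus has absolute value less than $2M$. Consequently (7) is equivalent to
$$j^*=j'\qquad\text{and}\qquad s+s^*=R+g,$$
where $g=g(c,j)=g(c',j')$ is common to both rows.

*Case $R=R_1$.* The equation is $s+s^*=\alpha+(T+g)-1$. All rows have $s>0$, and a row of layer III has
$$s>M-5k^2+g\ge\alpha+T+g.$$
So both rows are in layer I. Then $s^*<T+g$ forces $s\ge\alpha$, so the row is short. Conversely, $s\mapsto s^*$ reverses the first range in (4). Every short row of layer I therefore has a partner.

*Case $R=R_2$.* Put $\sigma=s+ak$ and $\sigma^*=s^*+a'k$. The equation is
$$\sigma+\sigma^*=(M-3k^2+g)+\beta-1\ \ge\ M+13k^2+g-1.$$
A row of layer I has $\sigma\le9k^2+g-1$, and every row has $\sigma\le M+4k^2-1$. So both rows are in layer III. Then $\sigma^*\ge M-3k^2+g$ forces $\sigma<\beta$, so the row is short. Conversely, $\sigma\mapsto\sigma^*$ reverses the second range in (4). Every short row of layer III therefore has a partner. ∎

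### 3.4 Connectedness

**Lemma 7.** *The lines of colours $0,1,2$ connect all points of $\Omega$, and hence all points of $Q$.*

*Proof.* Write $f_r^c$ for the function $f_r$ of colour $c$. For $c\in\{0,1\}$ and $1\le j\le k$,
$$g(c+1,j)-g(c,j)=8(k-2-2c)+j'-j\ge8(k-4)-(k-1)\ge k-1.$$
Hence $f_r^0\le f_r^1\le f_r^2$ for all $r$, whenever $1\le i\le k-1$ and $1\le j\le k$.

Let $\ell$ be a line of colour 1 in $B_1$. Let $p$ be its point whose running coordinate ($i$ for a row, $j$ for a column) equals 3. Suppose $f_r^1\le t<f_{r+1}^1$ at $p$. If $t<f_{r+1}^0$, then $p$ lies in the same layer for colour 0. Otherwise $t\ge f_{r+1}^0>f_r^2$ by (3), and $p$ lies in the same layer for colour 2.

In either case $p$ lies on a line of colour 0 or 2 of the same kind as $\ell$. Its slope differs from that of $\ell$ by 1 for rows and by 2 for columns. So it contains a point of $\Omega$, with running coordinate 2 or 4, lying respectively 1 or 2 units below $\ell$.

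Unless $\ell$ is a bottom row $t=f_0^1$, this point lies on a lower colour-1 line in the same layer and the same vertical plane, or in an earlier layer of $B_1$. Repeating this step connects every point of $B_1$ to a bottom row.

On the bottom row with index $j$, take the point with $i=3$. The colour-0 row through it contains $(4,\ j,\ f_0^1(4,j)-1)$. The map $G$ sends this last point to $(j,\ 5,\ f_3^1(j,5)-1)$. For $j=1,\dots,k$, these images lie on a single colour-1 row of $B_1$. Hence all bottom rows are connected to one line of $G^{-1}B_1$.

Thus $B_1$ lies in one component, which also meets $G^{-1}B_1$. Applying powers of $G$ finishes the proof. ∎

## 4. Proof of Theorem 1

Apply Lemma 5 with $r=4$, using Lemmas 6 and 7. By (6), we obtain a connected configuration whose number of points is
$$8(|P|+|L|)=16k\big(2(k-1)M+T+9k^2\big).$$
The parameter $T$ ranges over more than $2(k-1)$ consecutive integers, and $M\ge17k^2$ is arbitrary. So we obtain every multiple of $16k$ from $544k^4-304k^3$ onwards.

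To fill the gaps we use a local version of Grünbaum's $(3m+)$ operation, called the affine switch in [2]. For each of the $2k$ integers $b$ with $-3k<b\le-k$, consider the grid
$$\big(i,\ j,\ 12k^2+g(3,j)+bi\big),\qquad 1\le i\le k-1,\quad 1\le j\le k.$$
It is the set of points on the $k-1$ columns $(3,\,i,\,12k^2+bi)$. These columns belong to layer II, because $9k^2<12k^2+bi<12k^2$. Different values of $b$ use different columns.

The grid is also covered by the $k$ lines on which $j$ is fixed. Their heights for $-1\le i\le k+1$ lie strictly between $\alpha$ and $\beta$. By (2) and convexity, each contains exactly $k-1$ points of $\Omega$. As in §3.2, they project to $k$ distinct parallel lines of slope $b-M$, each with exactly $k-1$ points of $P$.

In an even copy of $Q$, replace the $k-1$ columns by these $k$ lines, and add their common point at infinity. We check that the result is again a configuration.

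- Each grid point loses one line and gains one.
- The deleted columns were not short, so they contained no point of another copy.
- With $\mu=3k-1-2M$, neither $\mu-(b-M)$ nor $-\mu-(b-M)$ has the form (5). So the new lines have no partners in $L$. By Lemma 4 they contain no finite point of another copy.
- The slope $b-M$ does not have the form (5), and slopes in different copies are distinct modulo $\mathbb Q$. So the new point lies on exactly the $k$ new lines.

Each switch adds one point and one line. The same checks show that switches for different $b$, and in different even copies, can be made independently. There are eight even copies, so we can make any number of switches from $0$ to $16k$.

Only lines of colour 3 are deleted, so each copy remains connected by Lemma 7. The incidences between copies are unchanged. We therefore obtain a connected configuration for every $n\ge544k^4$. ∎

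A projective transformation moves these configurations into the Euclidean plane.

## 5. Proof of Theorem 2

We use a cyclic form of Grünbaum's deleted union [9]. We remove one point and one line from a configuration, then place $m$ rotated copies so that they repair each other.

### The piece to be rotated

Let $C$ be the configuration with $n+1$ points constructed in §4. Work in one even copy, using the coordinates $(i,t)$ of the plane $j=1$.

Let $o=(0,3k^2)$. The lines through $o$ are the rows $(c,1,3k^2)$. Let $\ell$ be the row $(0,1,4k^2)$, whose points have $i=0,\dots,k-1$. The line of colour $c$ through $o$ meets $\ell$ at $i=k^2/c$, which is at infinity if $c=0$. So the projectivity
$$\varphi:\ i\mapsto \frac{k^2}{k-1-i}$$
of $\ell$ takes the $k$ configuration points of $\ell$ to these $k$ intersection points. It has no real fixed point.

Let $D$ be $C$ with $o$ and $\ell$ removed. We claim that $D$ is connected.

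Suppose a component of $D$ contains no line through $o$. Counting its incidences modulo $k$ shows that it contains none or all of the $k$ points of $\ell$. Together with $\ell$ in the second case, it is then a component of $C$ that misses $o$. This is impossible.

It remains to connect the lines through $o$ within $D$. The row $(c,1,3k^2)$ meets the row $(0,1,3k^2+c)$ at $i=1$. For $3k^2\le s<3k^2+k$, the row $(1,1,s-1)$ meets $(0,1,s)$ at $i=1$ and $(0,1,s+1)$ at $i=2$. This proves the claim.

### The rotation

Write real homogeneous coordinates as $(z,\bar z,w)$, with $z\in\mathbb C$ and $w\in\mathbb R$. Choose them so that $o=(0,0,1)$, $\ell=\{w=0\}$, and $\varphi$ is $z\mapsto\lambda z$. Here $\lambda\notin\mathbb R$, and after a real rescaling $|\lambda|\ne1$.

Points are vectors $p=(p_1,\bar p_1,p_3)$, and lines are covectors $v=(v_1,\bar v_1,v_3)$. All points and lines of $D$ have $p_1\ne0$ and $v_1\ne0$.

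Let $\zeta=\exp(2\pi\sqrt{-1}/m)$ and $\chi(X)=(X-1)(X-\zeta)(X-\bar\zeta)$. Put
$$\omega=-\frac{\chi(\lambda)}{\lambda-\bar\lambda}\ne0,\qquad \delta=1+\zeta+\bar\zeta-\lambda-\bar\lambda.$$
For $b\in\mathbb C\setminus\{0\}$, the matrix
$$h_b=\begin{pmatrix}\lambda&0&b\\0&\bar\lambda&\bar b\\ \omega/b&\bar\omega/\bar b&\delta\end{pmatrix}$$
defines a real linear map. Its characteristic polynomial agrees with $\chi$ at $\lambda$, at $\bar\lambda$, and in the two leading coefficients, so it equals $\chi$. Thus $h_b$ is conjugate over $\mathbb R$ to a rotation by $2\pi/m$.

If $p\in\ell$, then $h_bp$ lies on the line joining $o$ to $\varphi(p)$, and on no other line through $o$. This matches the $k$ deficient points of $h_bD$ with the $k$ deficient lines of $D$.

### No other incidences

Let $p$ and $v$ be a point and a line of $D$, and let $1\le r\le m-1$. With $(d_1,d_2,d_3)=(b,\bar b,1)$, we have
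$$v\,h_b^r\,p=\sum_{x,y=1}^3 v_x\,(h_1^r)_{xy}\,p_y\,\frac{d_x}{d_y}.$$
The constant function and the six functions $d_x/d_y$ with $x\ne y$ are linearly independent. So this expression is nonzero for generic $b$ as soon as one off-diagonal term is nonzero.

If $r=1$, the $(1,3)$ term or the $(3,1)$ term is nonzero unless $p_3=v_3=0$. That exception is the case $p\in\ell$ and $o\in v$, treated above.

If $2\le r\le m-1$, let $\kappa$ be the coefficient of $X^2$ in the remainder of $X^r$ modulo $\chi$. Then $(h_1^r)_{12}=\kappa\bar\omega$. If $\kappa=0$, the remainder has degree at most one, so
$$\frac{\zeta^r-1}{\zeta-1}=\frac{\zeta^{-r}-1}{\zeta^{-1}-1}.$$
This forces $\zeta^r=1$ or $\zeta^{r-1}=1$, which is false. So the $(1,2)$ term is nonzero.

Hence, for generic $b$, the matchings are the only incidences between the copies $h_b^rD$, $0\le r<m$. An element has at least $k-1$ incidences in its own copy and at most one with any other copy. So the copies share no element. Their union is a connected $((mn)_k)$ configuration on which $\langle h_b\rangle$ acts freely.

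Finally, let $(e_1,\bar e_1,e_3)$ be the covector fixed by $h_1$. The equation $e_1(\lambda-1)+e_3\omega=0$ shows that $e_1\ne0$. The invariant line of $h_b$ is $(e_1/b,\ \bar e_1/\bar b,\ e_3)$, so for generic $b$ it contains no point of the configuration. Conjugating $h_b$ to a Euclidean rotation therefore leaves all points finite. ∎

## 6. Proof of Theorem 3

### A cyclic quotient on a Möbius band

Let $n\ge3k^3$. Choose an integer $m$ such that $H=m-(k-1)^2/2$ satisfies $n=kH+d$ with $0\le d\le k-1$. Then $H>3k^2-1$.

Fix an irrational $\theta\in(0,1/2)$. On the strip $-\theta\le x\le k-1+\theta$, consider
$$\gamma(x,y)=\big(k-1-x,\ y-(k-1)x+m\big).$$
This map increases $\psi=y-(k-1)x/2$ by $H$. The quotient of the strip by $\gamma$ is a Möbius band.

Take all lattice points of the strip, and all segments $y=ax+b$ across it with $a\in\{0,\dots,k-1\}$ and $b\in\mathbb Z$. Each point lies on $k$ segments, and each segment contains $k$ points. The map $\gamma$ preserves this structure and sends slope $a$ to slope $k-1-a$. There are $kH$ orbits of points.

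### Preparing the remaining $d$ points

Put $w=y-kx$, and fix rationals $1>e_0>\dots>e_{k-1}>0$. For each $0\le r<d$, delete the $k-1$ horizontal segments $y=rk+1,\dots,rk+k-1$. In their place add $k$ arcs $A_{r,i}$, for $0\le i\le k-1$.

The arc $A_{r,i}$ follows $w=(r-i)k+e_i$ from the left boundary to $x=i$. It then rises vertically by $k-1$, and continues with constant $w$ to the right boundary. Its lattice points are exactly $(i,rk+1),\dots,(i,rk+k-1)$. Extend these changes $\gamma$-periodically.

The arcs $A_{r,i}$ are pairwise disjoint. Indeed, arcs with different $r-i$ have disjoint ranges of $w$. Among arcs with equal $r-i$, the one with smaller $i$ starts higher and rises first.

Along an old segment, $w$ strictly decreases as $x$ increases. So the segment meets each $A_{r,i}$ at most once, and crosses it there.

All the $A_{r,i}$ lie in the region $|w|<k(k-1)$. On their union, $\psi$ therefore varies by less than $2k(k-1)+k(k+1)/2$. On an old segment it varies by less than $k(k-1)/2$. These two bounds sum to $3k^2-2k<H$.

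It follows that in the Möbius band all arcs are simple, any two meet at most once and cross there, and the new arcs are pairwise disjoint. Intersections have rational $x$-coordinate, so all endpoints are distinct. Every point still lies on exactly $k$ arcs.

### Closing the arcs

Attach a round disc to the Möbius band, and close each arc with the chord joining its endpoints. The complement of an arc in the band is connected, so each closed curve is non-separating.

Two such curves in the projective plane cross an odd number of times. Ours cross at most once in the band and at most once in the disc, hence exactly once. This holds for every attaching homeomorphism.

In particular, the endpoints of any two new arcs interlace. So we may choose the attaching map to make all their chords diameters. For each $r$, translate the lines of the $k$ chords belonging to the arcs $A_{r,i}$ by a common small generic vector, and adjust the attaching map accordingly. Add their common point to the configuration. Perturb the endpoints of the old chords so that these chords avoid the $d$ added points.

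We now have $kH+d=n$ points, and all degrees equal $k$. Segments of slopes 1 and 2 were never deleted, and they connect all lattice points of the strip. So the configuration is connected.

### The lower bound

The bound is trivial for $k=5$, so let $k\ge6$. Remove one pseudoline of a topological $(n_k)$ configuration, leaving an open disc. Join consecutive points along each remaining pseudoline. This draws a simple graph with $v\le n-1$ vertices, $e\ge(k-2)(n-1)\ge4v$ edges and at most $(n-1)^2/2$ crossings.

The crossing lemma says that a drawing of a simple graph with $e\ge4v$ has at least $e^3/(64v^2)$ crossings (see [11]). Hence $n-1\ge(k-2)^3/32$. ∎
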